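\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\Pw}{\mathcal P(\omega)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cat}{{}^{\smallfrown}}
\newcommand{\nxt}{\mathrm{next}}

\title[Menger products in the Miller model: a short proof]
{A short proof of the product theorem for Menger spaces
in the Miller model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zdomskyy's theorem that, in the Miller
model, a Lindel\"of product of two Menger spaces is Menger. The
argument treats arbitrary topological spaces directly and uses only
classical facts about the model. The required finite subfamilies are
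selected by one of the Miller reals added in the iteration.
\end{abstract}

\maketitle

\section{Introduction}

A topological space $X$ is \emph{Menger} if, whenever $\U_n$,
$n\in\w$, are open covers of $X$, one can select a finite subfamily
of each $\U_n$ so that all the selected sets together cover $X$. The
notion goes back to Menger \cite{Men24} and Hurewicz \cite{Hur26}.
It lies between $\sigma$-compactness and the Lindel\"of property.

A product of two Menger spaces need not be Lindel\"of \cite{Tod95}.
Even for sets of reals the product can fail to be Menger. This
happens under CH \cite{COC2}, under various weaker hypotheses
\cite{SzeTsa17}, and in a model of $\mathfrak u<\mathfrak d$
\cite{SzeTsaZdo21}. Zdomskyy showed that in the \emph{Miller model},
obtained from a model of GCH by iterating the forcing of \cite{Mil84}
$\w_2$ times with countable supports, failure of the Lindel\"of
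property is the only obstacle.

\begin{theorem}[Zdomskyy \cite{Zdo18}]\label{main}
The following holds in the Miller model. If $X$ and $Y$ are Menger
spaces and $X\times Y$ is Lindel\"of, then $X\times Y$ is Menger.
In particular, $X\times Y$ is Menger whenever $X$ and $Y$ are
metrizable Menger spaces.
\end{theorem}

The proof in \cite{Zdo18}, which is the only earlier one known to us,
has four stages. The first is a version of Laver's analysis of names
\cite[Lemma~14]{Lav76} for the whole Miller iteration, for whose
proof the reader is referred to Laver's argument. The second combines
it with theorems from \cite{MilTsaZdo14} and \cite{Zdo05} to show
that Menger sets of reals are ``weakly $G_{\w_1}$-concentrated''. The
third is a product theorem for sets with this property. The fourth
passes from sets of reals to general spaces by means of a
characterization of the Menger property in terms of semifilters.

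We replace the last three stages by an elementary observation. If a
cover of $X\times Y$ by rectangles is split into two parts, then the
first sides of one part cover $X$, or the second sides of the other
part cover $Y$. Thus every splitting yields a cover of a single
factor, to which the Menger property applies. A Miller real makes it
possible to manage with countably many splittings for each point of
the product. To see this we need, in place of the first stage, only
the Laver property and a fusion of single Miller trees.

Two lemmas are used, and both are proved in full. Lemma~\ref{bound}
is known: for sets of reals it amounts to
\cite[Theorem~4.4]{MilTsaZdo14}, and the use of groupwise dense
families in this setting comes from \cite{Zdo05}. Lemma~\ref{guess}
is a relative of \cite[Lemma~14]{Lav76} and of its analogue in
\cite{Zdo18}. The plan of closing off at an intermediate model and
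then examining the next generic real is that of
\cite{Lav76,MilTsa10,RepZdo17,Zdo18}. Handling the rest of the
iteration through the Laver property is a familiar device, see the
treatment of the Borel conjecture in \cite[\S8.3]{BarJud95} or, for a
recent application to products, \cite{FerMez26}. The observation on
rectangles is folklore from proofs of the compactness of products.
Our contribution is the way it is combined with the two lemmas.

No separation axioms are assumed. Apart from basic forcing, we rely
only on the three classical facts stated at the beginning of the next
section, none of which concerns covering properties.

\section{Proofs}

A \emph{Miller tree} is a nonempty tree $T\subset\w^{<\w}$ of
increasing sequences in which every node extends to a splitting node,
and every splitting node has infinitely many immediate successors.
Its \emph{stem} is its shortest splitting node, and $T_t$ consists of
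the nodes of $T$ comparable with $t$. Miller forcing is the set of
these trees, ordered by inclusion. We write $V[G]$ for the Miller
model and $V[G_\alpha]$, $\alpha\le\w_2$, for the intermediate
models. Thus $V[G_{\alpha+1}]$ is the extension of $V[G_\alpha]$ by a
generic filter $G(\alpha)$ for Miller forcing. The union of the stems
of the trees in $G(\alpha)$ is the Miller real $m_\alpha\in\w^\w$.
Unless stated otherwise, we work in $V[G]$.

A family $\G\subset[\w]^\w$ is \emph{groupwise dense} if it contains
every infinite set almost included in one of its members, and for
every partition of $\w$ into finite intervals it contains the union
of some infinitely many of them. We shall use the following facts.

\begin{itemize}
\item[(M1)] Cardinals are preserved, and CH holds in $V[G_\beta]$ for
$\beta<\w_2$. If $\alpha\le\w_2$ has uncountable cofinality, then
every real of $V[G_\alpha]$ lies in some $V[G_\beta]$ with
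$\beta<\alpha$.

\item[(M2)] (The Laver property.) Let $\beta<\w_2$ and let
$\la E_n:n\in\w\ra\in V[G_\beta]$ be a sequence of finite sets. For
every $\la c_n:n\in\w\ra\in\prod_nE_n$ in $V[G]$ there is
$\la S_n:n\in\w\ra\in V[G_\beta]$ with $c_n\in S_n\subset E_n$ and
$|S_n|\le2^n$ for all $n$.

\item[(M3)] ($\mathfrak u=\w_1<\mathfrak g$.) Some nonprincipal
ultrafilter on $\w$ has a base of size $\w_1$, and any $\w_1$
groupwise dense families have a common element.
\end{itemize}

For (M1) and (M3) see \cite{BlaShe89,Bla89} or \cite[\S11.9]{Bla10}.
Fact (M2) holds because Miller forcing has the Laver property,
countable support iterations of proper posets preserve it
\cite[\S\S6.3, 7.3]{BarJud95}, and $V[G]$ is an extension of
$V[G_\beta]$ by a countable support iteration of Miller forcing
\cite[\S4]{Gol93}.

\begin{lemma}\label{bound}
Let $X$ be a Menger space, $J$ a countable set, and
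$\{U^j_i:i\in\w\}$ an open cover of $X$ for each $j\in J$. Then there
is $H\subset\w^J$ of size at most $\w_1$ such that for every $x\in X$
some $h\in H$ satisfies $x\in\bigcup_{i<h(j)}U^j_i$ for all $j\in J$.
\end{lemma}

\begin{proof}
We may assume that $J=\w$. Let $f_x(n)$ be the least $r$ such that
$x\in\bigcup_{i\le r}U^j_i$ for all $j\le n$. Each $f_x$ is
nondecreasing, and the sets $\{x:f_x(n)\le r\}$ are open. For
$A\in[\w]^\w$ let $\nxt_A(n)$ be the least element of $A$ which is
$\ge n$. We claim that for every $B\in[\w]^\w$ the family
\[
\G_B=\{A\in[\w]^\w:\forall x\in X\ \exists^\infty n\in B\
(f_x(n)<\nxt_A(n))\}
\]
is groupwise dense.

It is clearly closed under infinite almost subsets. Let
$I_0<I_1<\cdots$ be a partition of $\w$ into finite intervals. Let
$O^l_k$ be the set of those $x$ for which there are $2l$ nonempty
intervals $[n,r]$ below $I_k$, each satisfying $n\in B$ and
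$f_x(n)\le r$, such that no $I_j$ meets two of them. For every $l$,
the sets $O^l_k$, $k\in\w$, form an increasing open cover of $X$.
Applying the Menger property along each of infinitely many disjoint
infinite sets of indices $l$, we get $k_0<k_1<\cdots$ such that every
$x$ lies in $O^l_{k_l}$ for infinitely many $l$. Put
$A=\bigcup_lI_{k_l}$. If $x\in O^l_{k_l}$, then at least $l$ of the
$2l$ witnessing intervals miss $A$, because the part of $A$ below
$I_{k_l}$ is $I_{k_0}\cup\dots\cup I_{k_{l-1}}$. Their left endpoints
are distinct elements $n$ of $B$ with $f_x(n)<\nxt_A(n)$. Hence
$A\in\G_B$, which proves the claim.

By (M3), fix a base $\B$ of size $\w_1$ for a nonprincipal
ultrafilter, and a set $A\in\bigcap_{B\in\B}\G_B$. Given $x\in X$,
the set $\{n:f_x(n)<\nxt_A(n)\}$ meets every member of $\B$. So it
belongs to the ultrafilter, and includes some $B\in\B$. Then for all
$n$ we have
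\[
f_x(n)\le f_x(\nxt_B(n))<\nxt_A(\nxt_B(n)).
\]
Therefore $H=\{\nxt_A\circ\nxt_B:B\in\B\}$ works.
\end{proof}

The second lemma says that subsets of the numbers $m_\alpha(n)$ can
be guessed, to any precision prescribed in $V[G_\alpha]$, from a
countable list in $V[G_\alpha]$. As usual, a natural number is the
set of its predecessors, and $\Pw$ carries the topology of the Cantor
space.

\begin{lemma}\label{guess}
Let $\alpha<\w_2$, and let $\la c_n:n\in\w\ra\in V[G]$ satisfy
$c_n\subset m_\alpha(n)$ for all $n$. Then there is a set
$D\subset\w\times\Pw$, which belongs to $V[G_\alpha]$ and is
countable there, such that for every $h:D\to\w$ in $V[G_\alpha]$ some
$\la n,u\ra\in D$ satisfies
\begin{equation}\label{agree}
h(n,u)\le m_\alpha(n)\quad\text{and}\quad
c_n\cap h(n,u)=u\cap h(n,u).
\end{equation}
\end{lemma}

\begin{proof}
By (M2) with $\beta=\alpha+1$ and $E_n=\mathcal P(m_\alpha(n))$,
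there is a sequence $\la z_n:n\in\w\ra\in V[G_{\alpha+1}]$ such that
$z_n$ is a $2^n$-tuple of finite subsets of $\w$ having $c_n$ among
its entries. From now on we argue in $V[G_\alpha]$, with Miller
forcing and a name for this sequence. We may assume that every
condition forces $\dot z_n$ to be a $2^n$-tuple of finite subsets of
$\w$.

Call a Miller tree $T$ \emph{good} if for each splitting node $s$ of
$T$, with $n=|s|$, the following hold:
\begin{itemize}
\item whenever $s\cat k\in T$, the tree $T_{s\cat k}$ forces
$\dot z_n$ to equal a certain tuple $z_{s,k}$;
\item as $k\to\infty$, these tuples converge in $\Pw^{2^n}$ to a
tuple $u_s$.
\end{itemize}
Good trees are dense. Indeed, given a tree $T$ with stem $s$, shrink
each $T_{s\cat k}$ to a condition deciding $\dot z_{|s|}$. By
compactness, the decided values converge along an infinite set of
$k$'s; discard the other $k$'s. Now repeat this inside each of the
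retained subtrees, at its stem, and so on. The stems treated in these
$\w$ rounds are the splitting nodes of a Miller subtree of $T$. This
subtree is good, since later rounds keep the immediate successors
already chosen and only shrink the trees above them.

Fix a good $T\in G(\alpha)$ and put
\[
D=\{\la|s|,u\ra: s\text{ is a splitting node of }T
\text{ and }u\text{ is an entry of }u_s\}.
\]
Let $h:D\to\w$ be in $V[G_\alpha]$. Consider any Miller tree
$R\subset T$, with stem $s$ of length $n$. Then $s$ splits in $T$.
Let $l$ be the maximum of $h(n,u)$ over the entries $u$ of $u_s$.
Choose $k\ge l$ with $s\cat k\in R$ so large that corresponding
entries of $z_{s,k}$ and $u_s$ agree below $l$. The condition
$R_{s\cat k}$ forces $\dot m_\alpha(n)=k$ and $\dot z_n=z_{s,k}$.
The conditions obtained in this way are dense below $T$, so one of
them is in $G(\alpha)$. For that condition, $c_n$ is an entry of
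$z_{s,k}$, and the corresponding entry $u$ of $u_s$ satisfies
\eqref{agree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\U_n$, $n\in\w$, be open covers of $X\times Y$. Since this space
is Lindel\"of, each $\U_n$ is refined by a cover
$\{U^n_i\times W^n_i:i\in\w\}$ consisting of open rectangles. It
suffices to find $\alpha<\w_2$ such that
\begin{equation}\label{goal}
X\times Y=\bigcup_{n\in\w}\ \bigcup_{i<m_\alpha(n)}U^n_i\times W^n_i.
\end{equation}

For all $n\in\w$ and $u\subset\w$,
\begin{equation}\label{split}
X=\bigcup_{i\notin u}U^n_i\qquad\text{or}\qquad
Y=\bigcup_{i\in u}W^n_i.
\end{equation}
Indeed, if $x$ and $y$ witnessed the failure of these two equalities,
then $\la x,y\ra$ would lie in no $U^n_i\times W^n_i$.

Given a countable $D\subset\w\times\Pw$, let $D_0$ consist of the
pairs $\la n,u\ra\in D$ for which the first equality in \eqref{split}
holds, and let $D_1=D\setminus D_0$. Apply Lemma~\ref{bound} to the
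resulting covers of $X$ indexed by $D_0$, and to the covers of $Y$
indexed by $D_1$, putting the empty set at the unused indices $i$.
Let $H(D)\subset\w^D$ consist of all unions $h_0\cup h_1$ of a
function from the first family obtained and a function from the
second. Then $|H(D)|\le\w_1$, and for each $\la x,y\ra\in X\times Y$
there is $h\in H(D)$ such that
\begin{equation}\label{catch}
\begin{gathered}
\text{for every }\la n,u\ra\in D\text{ there is }i<h(n,u)
\text{ with}\\
(i\notin u\text{ and }x\in U^n_i)\quad\text{or}\quad
(i\in u\text{ and }y\in W^n_i).
\end{gathered}
\end{equation}

Each such $D$, and each element of $H(D)$, is coded by a real. So by
(M1), for every $\beta<\w_2$ there is $\beta'\in(\beta,\w_2)$ such
that $H(D)\subset V[G_{\beta'}]$ for all the $\w_1$ many $D$ coded in
$V[G_\beta]$. Iterate this step $\w_1$ times, and let $\alpha<\w_2$
be the supremum of the ordinals obtained. It has cofinality $\w_1$,
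so by (M1) again,
\[
H(D)\subset V[G_\alpha]\quad\text{whenever $D\in V[G_\alpha]$ is
countable in $V[G_\alpha]$.}
\]

To verify \eqref{goal}, fix $\la x,y\ra\in X\times Y$. Let $D$ be
given by Lemma~\ref{guess} for the sets
\[
c_n=\{i<m_\alpha(n):x\in U^n_i\},
\]
and choose $h\in H(D)$ satisfying \eqref{catch}. As
$h\in V[G_\alpha]$, some $\la n,u\ra\in D$ satisfies \eqref{agree}.
Take $i<h(n,u)$ as in \eqref{catch} for this pair. By \eqref{agree}
we have $i<m_\alpha(n)$, and $i\in u$ if and only if $x\in U^n_i$.
This rules out the first alternative in \eqref{catch}. Hence
$i\in u$ and $y\in W^n_i$, and so $\la x,y\ra\in U^n_i\times W^n_i$.
This proves \eqref{goal}.

Finally, metrizable Menger spaces are Lindel\"of, hence second
countable. The product of two of them is therefore Lindel\"of, and
the second assertion follows from the first.
\end{proof}

\end{document}
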